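# Universality and the law of the number of real roots in real Mahler ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinclair and Yattselev found the limiting Pfaffian kernels and the mean number of real roots for random real polynomials of bounded Mahler measure. We prove that their kernels are universal: they govern the real Mahler ensemble of every conjugation-symmetric analytic Jordan domain. We also pass from the mean to the law of the number of real roots. We obtain all cumulants up to O(1), a local central limit theorem and a large deviation principle. These are new even for the classical Mahler measure.

## 1. Introduction

### 1.1 The model

Let $\Omega$ be a bounded Jordan domain with real-analytic boundary, symmetric about $\mathbb R$ and scaled to have capacity 1. Let $\Psi(u)=u+O(1)$ map $\{|u|>1\}$ conformally onto its exterior, and put $x_\pm=\Psi(\pm1)$. Fix $0<r_0<r<1$ such that $\Psi$ extends univalently to a neighbourhood of $\{|u|\ge r_0\}$. The Mahler measure of $f=a\prod(z-z_i)$ relative to $\Omega$ is
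$$M_\Omega(f)=|a|\prod_{z_i\notin\overline\Omega}|\Psi^{-1}(z_i)|.$$

For $N+1\le s\le\infty$, choose a monic real polynomial of degree $N$ with density proportional to $M_\Omega^{-s}$. For $s=N+1$ its roots are distributed as those of a uniform polynomial from $\{M_\Omega\le1\}\subset\mathbb R^{N+1}$. For $s=\infty$ it is uniform among monic polynomials with all roots in $\overline\Omega$.

Let $L=L_{\rm in}+L_{\rm out}$ count the real roots, inside and outside $\Omega$. A superscript $0$ refers to the unit disk $\mathbb D$, with the same $N$ and $s$.

### 1.2 The Pfaffian structure

Let $W=1$ on $\overline\Omega$ and $W(\Psi(u))=|u|^{-s}$ for $|u|>1$. Write $\tilde f=Wf$ and
$$\langle f,g\rangle_{\mathbb R}=\iint_{\mathbb R^2}\tilde f(x)\tilde g(y)\operatorname{sgn}(y-x)\,dx\,dy,\qquad
\langle f,g\rangle_{\mathbb C}=-2i\int_{\mathbb C}\overline{\tilde f}\,\tilde g\,\operatorname{sgn}(\operatorname{Im}z)\,dA.$$
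Put $\epsilon f(x)=\frac12\int f(t)\operatorname{sgn}(t-x)\,dt$ for real $x$, and $\epsilon f(z)=i\operatorname{sgn}(\operatorname{Im}z)f(\bar z)$ for non-real $z$.

Take real monic polynomials $e_n$ of degree $n-1$, for $1\le n\le N$. Set
$$\mathbf e_n=(\tilde e_n,\epsilon\tilde e_n)^{\mathsf T},\qquad U^{\mathbb R}_{jk}=\langle e_j,e_k\rangle_{\mathbb R},\qquad U^{\mathbb C}_{jk}=\langle e_j,e_k\rangle_{\mathbb C}.$$
For even $N$ the index set is $P=\{1,\dots,N\}$. For odd $N$ we adjoin to $P$ one more index, which we *label $s$ and declare even*. We border the skew-symmetric matrices by $U^{\mathbb R}_{js}=\int_{\mathbb R}\tilde e_j$ and $U^{\mathbb C}_{js}=0$, and set $\tilde e_s=0$, $\epsilon\tilde e_s=\frac12\mathbf 1_{\mathbb R}$. Terms with index $s$ are omitted when $N$ is even.

Let $U=U^{\mathbb R}+U^{\mathbb C}$. We use the following standard facts, valid for general conjugation-symmetric weights [S1, BS, S2]. The normalising constant of the ensemble is $\operatorname{Pf}U$. With $\mu=U^{-1}$, the roots form a Pfaffian process with kernel
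$$\mathbf K(z,w)=(K_{ij}(z,w))=-2\sum_{j,k\in P}\mu_{jk}\,\mathbf e_j(z)\mathbf e_k(w)^{\mathsf T}+\begin{pmatrix}0&0\\0&\frac12\operatorname{sgn}(z-w)\end{pmatrix},\tag{1.1}$$
where the sign is $0$ unless $z,w\in\mathbb R$. Multiplying the weight by $e^t$ on $\mathbb R$ in the formula for the normalising constant gives
$$\mathbb Ee^{tL}=e^{(N-|P|)t}\,\operatorname{Pf}(U^{\mathbb C}+e^{2t}U^{\mathbb R})/\operatorname{Pf}U.\tag{1.2}$$

### 1.3 Previous results

For the disk, Sinclair and Yattselev [SY2] determined $\mathbb EL^0_{\rm in}$ and $\mathbb EL^0_{\rm out}$ up to bounded errors (Theorem 2.1). They found the limits of $\mathbf K^0$ on the circle (Theorems 2.2, 2.3, 2.5), inside it (2.7) and outside it (2.9). They later treated the interval $[-2,2]$ [SY3]. Both papers rely on explicit skew-orthogonal polynomials. Universality over smooth domains was known for *complex* coefficients [SY1], where the process is determinantal.

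For the disk with $s=\infty$, Kirschenhofer and Thuswaldner [KT] gave exact finite-$N$ formulas for the volumes with a prescribed number of real roots. In the same case, Calegari and Huang [CH] found the asymptotics of $\mathbb P(L^0=N)$ and proved $\mathbb P(L^0=0)\sim CN^{-3/8}$ for even $N$.

I know of no universality theorem for real Mahler ensembles, and no variance asymptotics or limit law for $L$, even for the disk.

### 1.4 New results

Throughout, $N\ge N_0(\Omega)$ has either parity. All estimates are **uniform in $s\in[N+1,\infty]$**, and constants in $\lesssim$ and $O(\cdot)$ depend only on $\Omega,r_0,r$ unless indicated.

The kernel in the coordinate $u=\Psi^{-1}(z)$ is
$$\Psi^*\mathbf K(u,v)=\mathbf J(u)\,\mathbf K(\Psi(u),\Psi(v))\,\mathbf J(v).$$
Here $\mathbf J=\operatorname{diag}(\Psi',1)$ at real points and $\mathbf J=\operatorname{diag}(\Psi',\overline{\Psi'})$ elsewhere. Put
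$$d(u)=N^{-1}+\big||u|-1\big|,\qquad \kappa(u)=\big(N^{-1}+(1-|u|)_+\big)^{1/2}.$$
Let $\mathbf D=\operatorname{diag}(d,1)$ at real points and $\mathbf D=\operatorname{diag}(d,d)$ elsewhere.

**Theorem 1 (universality).** *For all $|u|,|v|\ge r$,*
$$\big\|\mathbf D(u)\big(\Psi^*\mathbf K(u,v)-\mathbf K^0(u,v)\big)\mathbf D(v)\big\|\lesssim\kappa(u)\kappa(v).$$

The right side is $O(1/N)$ when $|u|,|v|\ge1-O(1/N)$. Within $O(1/N)$ of the circle, $\mathbf D$ is comparable to the scaling used in [SY2]. So the limits in Theorems 2.2, 2.3, 2.5 and 2.9 of [SY2] are also the limits of $\Psi^*\mathbf K$, for every $\Omega$. This includes the three matrix kernels at the real boundary points.

Let $\varphi:\Omega\to\mathbb D$ be a conformal map that is real and increasing on $(x_-,x_+)$. Let $h=\varphi\circ\Psi$ be the conformal welding, and put
$$\Theta(z,w)=\frac{\varphi'(z)}{\pi}\,\frac{\sqrt{1-\varphi(w)^2}}{\sqrt{1-\varphi(z)^2}\,\big(1-\varphi(z)\varphi(w)\big)}.$$

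**Theorem 2 (conformal invariance inside).** *As $N\to\infty$, locally uniformly for $z,w\in\Omega$ and $x,y\in(x_-,x_+)$,*
$$K_{11}(z,w)\to-\partial_w\Theta(z,w),\qquad K_{12}(z,y)\to\Theta(z,y),$$
$$K_{22}(x,y)\to\int_x^y\Theta(t,y)\,dt+\tfrac12\operatorname{sgn}(x-y).$$
*The other entries follow by skew-symmetry and conjugation. Moreover,*
$$\mathbb EL_{\rm out}=\mathbb EL^0_{\rm out}+O(1/N),\qquad \mathbb EL_{\rm in}=\mathbb EL^0_{\rm in}-\frac1{2\pi}\log\big(h'(1)h'(-1)\big)+o(1).$$

For $\varphi(z)=z$, this is the kernel of the zeros of the real Gaussian power series [F, MS].

Finally, put $\Lambda=\log N-\log(1-N/s)$. For $|\operatorname{Im}t|<\pi/2$ define
$$\psi(t)=\frac1{2\pi}\int_{\mathbb R}\log\Big(1+\frac{e^{2t}-1}{\cosh\pi\xi}\Big)d\xi=\frac18-\frac2{\pi^2}\arccos^2\frac{e^t}{\sqrt2}.$$
The closed form follows by setting $e^{2t}-1=\cos\vartheta$, differentiating, using $\int_{\mathbb R}(\cosh x+\cos\vartheta)^{-1}dx=2\vartheta/\sin\vartheta$, and continuing analytically.

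**Theorem 3 (the number of real roots).**

*(a) For each $m\ge1$, the $m$-th cumulant of $L$ is $\psi^{(m)}(0)\Lambda+O_m(1)$. In particular,*
$$\mathbb EL=\frac\Lambda\pi+O(1),\qquad\operatorname{Var}L=V+O(1),\qquad V:=\frac2\pi\Big(1-\frac2\pi\Big)\Lambda.$$

*(b) Uniformly over integers $k\equiv N\pmod 2$,*
$$\mathbb P(L=k)=\frac2{\sqrt{2\pi V}}\exp\Big(-\frac{(k-\Lambda/\pi)^2}{2V}\Big)+O(1/\Lambda).$$

*(c) For every real $t$, $\Lambda^{-1}\log\mathbb Ee^{tL}\to\psi(t)$. Hence $L/\Lambda$ satisfies a large deviation principle with speed $\Lambda$ and rate function $\sup_t(xt-\psi(t))$.*

For the unit ball of the Mahler measure ($s=N+1$), the variance is $\frac4\pi(1-\frac2\pi)\log N+O(1)$. This is Maslova's constant for Kac polynomials [Ma]. The function $\psi$ appears in [DHP], and in the work of Gebert and Poplavskyi [GP] on truncated orthogonal matrices. Their reduction to a Hilbert matrix motivates Section 6.

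The proofs avoid skew-orthogonal polynomials. We use Faber polynomials, as [SY1] does in the complex case, and show that $U$ becomes a Cauchy matrix plus a Grunsky perturbation. The perturbation need not be small. Its invertibility comes from a Hardy space argument (Lemma 5).

For fixed $N$, formulas (1.1) and (1.2) pass to the limit $s\to\infty$. Since our estimates are uniform in $s$, we assume $s<\infty$.

## 2. The skew form in Faber coordinates

Let $Q=\{-1,-2,\dots\}$. A polynomial $f$ of degree less than $N$ has an expansion
$$f(\Psi(u))\Psi'(u)=\sum_{n\le N,\ n\ne0}f_nu^{n-1}.$$
The term $n=0$ is absent because the left side is a derivative. Below, $a$ denotes an odd index and $b$ an even one.

Define a skew-symmetric matrix $\omega$ on $P\cup Q$. Its entries vanish for indices of equal parity, and
$$\omega_{ab}=\frac4{a(1-b/s)(b-a)}\quad(b\ne s),\qquad\omega_{as}=\frac2{a(1-a/s)}.\tag{2.1}$$
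Let $\mathcal A$ be the space of functions continuous on $\overline\Omega$ and holomorphic in $\Omega$. For $F\in\mathcal A$ put
$$\mathcal B(F,g)=-\oint_{\partial\Omega}\operatorname{sgn}(\operatorname{Im}z)\,\overline{F(z)}\,g(z)\,dz.$$

**Lemma 4.** *For real polynomials $f,g$ of degree less than $N$,*
$$\langle f,g\rangle_{\mathbb R}+\langle f,g\rangle_{\mathbb C}=\sum_{m,n\le N}\omega_{mn}f_mg_n,\qquad\int_{\mathbb R}\tilde f=\sum_a\frac{2f_a}{a(1-a/s)}.$$
*As $s\to\infty$, the first expression tends to $\mathcal B(F,g)$, where $F'=f$ and $F(x_-)+F(x_+)=0$.*

*Proof.* By Green's formula on the two halves of $\Omega$, the part of $\langle f,g\rangle_{\mathbb C}$ over $\Omega$ is $\mathcal B(F,g)-2\int_{x_-}^{x_+}Fg$. The part of $\langle f,g\rangle_{\mathbb R}$ over $[x_-,x_+]^2$ is $2\int_{x_-}^{x_+}Fg$. So the interior contributes exactly $\mathcal B(F,g)$. The other parts vanish as $s\to\infty$.

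We have
$$F(\Psi(u))=\sum_a\frac{f_a}au^a+\sum_b\frac{f_b}b(u^b-1).$$
Also, $-i\int_{-\pi}^\pi\operatorname{sgn}(\vartheta)e^{im\vartheta}d\vartheta$ is $4/m$ for odd $m$ and $0$ for even $m$. Therefore
$$\mathcal B(F,g)=\sum_{a,b}\frac4{a(b-a)}(f_ag_b-f_bg_a).$$

In the remaining integrals, substitute $z=\Psi(u)$ outside $\Omega$ and integrate termwise. Terms of equal parity vanish by symmetry. The coefficient of $f_ag_b-f_bg_a$ is:

- $\dfrac8{(b-a)(2s-a-b)}$ from the complex exterior;
- $\dfrac4{(s-b)(2s-a-b)}$ from two real exterior points;
- $\dfrac4{a(s-b)}$ from one real point inside and one outside, since $\int_{x_-}^{x_+}f=2\sum_af_a/a$.

The four coefficients add up to $\omega_{ab}$. Finally, $\int_{\mathbb R}\tilde f=\sum_af_a\big(\frac2a+\frac2{s-a}\big)$. ∎

**Lemma 5.** *(i) If $F\in\mathcal A$ and $\mathcal B(F,g)=0$ for all polynomials $g$, then $F=0$.*

*(ii) For $x\in(x_-,x_+)$ and every polynomial $g$, $\mathcal B(\Theta(x,\cdot),g)=2g(x)$.*

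*Proof.* By Runge's theorem we may let $g$ range over all functions holomorphic near $\overline\Omega$. The map $\varphi$ extends conformally across $\partial\Omega$. It preserves $\mathcal B$ when $F$ is transported as a function and $g\,dz$ as a differential. So we may take $\Omega=\mathbb D$ and $\varphi(z)=z$.

(i) The negative Fourier coefficients of $\operatorname{sgn}(\operatorname{Im}z)\overline F$ vanish, so this function lies in $H^\infty$. Multiplying by $F$ shows that $\operatorname{sgn}(\operatorname{Im}z)|F|^2\in H^\infty$. A real-valued $H^\infty$ function is constant. This one is nonnegative on one arc and nonpositive on the other, so it is $0$.

(ii) On the circle, $\operatorname{sgn}(\operatorname{Im}z)\overline{\sqrt{1-z^2}}=i\bar z\sqrt{1-z^2}$. Hence
$$\mathcal B(\Theta(x,\cdot),g)=-\frac i\pi\oint\frac{\sqrt{1-z^2}}{\sqrt{1-x^2}}\,\frac{g(z)\,dz}{z-x}=2g(x).\qquad∎$$

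From now on, $ne_n$ is the derivative of the $n$-th Faber polynomial of $\overline\Omega$. Then
$$e_n(\Psi(u))\Psi'(u)=u^{n-1}+\sum_{q\in Q}\gamma_{qn}u^{q-1},\qquad|\gamma_{qn}|\lesssim r_0^{\,n+|q|}.\tag{2.2}$$
The bound is Cauchy's estimate for the Grunsky coefficients: $\gamma_{qn}/|q|$ is the coefficient of $u^qv^{-n}$ in $\log\frac{\Psi(u)-\Psi(v)}{u-v}$.

Let $F_n$ be the primitive of $e_n$ with $F_n(x_-)+F_n(x_+)=0$. By the maximum principle,
$$|F_n|\lesssim1/n\ \text{ on }\overline\Omega,\qquad|e_n|\lesssim t^n\ \text{ inside the curve }\Psi(\{|u|=t\}),\quad r\le t\le1.\tag{2.3}$$
Set $\gamma_{qs}=0$, and let $E=\binom I\gamma$, a $(P\cup Q)\times P$ matrix. Lemma 4 says that
$$U=E^{\mathsf T}\omega E,\qquad U^0=\omega_{PP}.\tag{2.4}$$

## 3. The disk

Let $A$ and $B$ be the sets of odd and even indices in $P$, so that $|A|=|B|$. Put $c=N^{-1/2}$ for even $N$ and $c=\sqrt N/s$ for odd $N$. In both cases $c\le N^{-1/2}$. Define
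$$R(x)=\frac{\prod_{b\in B}(x-b)}{\prod_{a\in A}(x-a)},\qquad G_{\rm e}(x)=\frac{cR(x)}{1-x/s},\qquad G_{\rm o}(x)=-\frac1{c\,xR(x)}.$$
Write $G_j$ for $G_{\rm e}$ or $G_{\rm o}$ according to the parity of $j$, and set
$$p_j=\frac1{2G_j'(j)}\quad(1\le j\le N),\qquad p_s=-\frac1{G_{\rm e}(s)},\qquad\ell_j(x)=\frac{2p_jG_j(x)}{x-j}.$$
For $k\in P$, let $\omega_k(x)$ be the rational function obtained from the formula for $\omega_{kn}$, with $n\le N$ of parity opposite to $k$, by replacing $n$ with $x$.

**Lemma 6.** *If $j,k\in P$ have opposite parity, then $\mu^0_{jk}=p_jp_k/(j-k)$. Otherwise $\mu^0_{jk}=0$. Moreover,*
$$\sum_{k\in P}\mu^0_{jk}\,\omega_k(x)=\ell_j(x).\tag{3.1}$$

*Proof.* This is the interpolation argument for inverting a Cauchy matrix. Define $\mu^0$ by the stated formula.

Let $j\in B$, and multiply (3.1) by $1-x/s$. Both sides then vanish at infinity and have only simple poles, at the points $a\in A$, with residues $4p_jp_a/(a(j-a))$. So they agree.

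Evaluating (3.1) at $x=b\le N$ gives $(\mu^0U^0)_{jb}=\delta_{jb}$. For odd $N$, multiplying by $(s-x)/2$ and letting $x\to s$ gives the same for $b=s$. Thus the square blocks $\mu^0_{BA}$ and $U^0_{AB}$ are mutually inverse. By skew-symmetry, $\mu^0=(U^0)^{-1}$.

Now let $j\in A$, and multiply (3.1) by $x$. Both sides vanish at infinity and have at most simple poles, all in $B$. They agree at the $|B|$ points of $A$, so they coincide. ∎

Let $S(x)=\sqrt2\,\Gamma(\frac{x+1}2)/\Gamma(\frac x2)$. Then
$$S(x)S(x+1)=x,\qquad S(1-x)=S(x)\cot\tfrac{\pi x}2,\qquad S(x)=\sqrt x\,e^{O(1/x)}\quad(x\ge1).\tag{3.2}$$
The first identity gives $R(x)=S(N+1-x)/S(1-x)$ for even $N$, and $R(x)=(s-x)/\big(S(1-x)S(N+1-x)\big)$ for odd $N$. Let $\eta_j=1$ for even $j$ and $\eta_j=0$ for odd $j$. Then
$$G_j(x)=\frac1{S(\eta_j-x)\,\theta_j(x)},\qquad
\theta_j(x)=\begin{cases}\sqrt N\,(1-x/s)/S(N+1-x),&j\equiv N \pmod 2,\\ S(N+1-x)/\sqrt N,&j\not\equiv N\pmod 2.\end{cases}\tag{3.3}$$
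The reflection formula now gives
$$p_j=\tfrac1\pi S(j+1-\eta_j)\,\theta_j(j)\quad(j\le N),\qquad p_s=S(s)S(s-N)/\sqrt N.$$

For $1\le j\le N$ put $\nu_j=\sqrt{N/(N+1-j)}$. Then $\nu_j\le\sqrt j$ and $\sum_j\nu_jj^{-1/2}\lesssim\sqrt N$. Since $s\ge N+1$, we also have $\nu_j^{-2}\le2(1-j/s)$. So, for both parities,
$$0<p_j\lesssim\sqrt j\,\nu_j\,(1-j/s).\tag{3.4}$$

Introduce the weights
$$\rho_j=p_j/j\quad(j\in P),\qquad\rho_q=r_0^{|q|}\quad(q\in Q),\qquad\sigma_k=\frac1k+\frac1{s-k}\quad(1\le k\le N),$$
and let $\sigma_n=1$ for all other indices. We have $\rho_s\lesssim N^{-1/2}$, and $\rho_k\sigma_k\lesssim\nu_kk^{-3/2}$ for $1\le k\le N$. Consequently, for $1\le M\le N$,
$$\sum_{n\le N}\rho_n\lesssim\sqrt N,\qquad\rho_s+\sum_{n\le N}\frac{\rho_n}{s-n}\lesssim\frac1{\sqrt N},\qquad\sum_{k\in P,\ k\ge M}\rho_k\sigma_k\lesssim\frac1{\sqrt M}.\tag{3.5}$$
For $j\in P$, $1\le k\le N$, $q\in Q$ and $n\in P\cup Q$, we also have
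$$|\mu^0_{jk}|\lesssim\rho_jk^2,\qquad|\ell_j(q)|\lesssim\rho_j,\qquad|\omega_{qn}|\lesssim\sigma_n.\tag{3.6}$$
The first bound uses $p_k\lesssim k$ and $j/|j-k|\le k+1$. The second uses $|G_j(q)|\lesssim1$, which follows from (3.3). The third is immediate from (2.1).

## 4. Inverting the Gram matrix

Extend $\mu^0$ by zero to $P\cup Q$, and put
$$\mathcal M=E\mu E^{\mathsf T},\qquad\Delta=\mathcal M-\mu^0.$$
Let $\alpha_n=1/n$ for odd $n$, and $\alpha_n=0$ for even $n$.

**Proposition 7.** *For all $m,n\in P\cup Q$,*
$$|\Delta_{mn}|\lesssim\rho_m\rho_n,\qquad|(\Delta\alpha)_m|\lesssim\rho_mN^{-1/2}.$$

*Proof.* **Step 1: the perturbation.** Let $\boldsymbol\ell=\mu^0\omega_{PQ}$. By (3.1), its entries are $\ell_j(q)$ or $0$. By (2.4), $\mu^0U=I+Z$, where
$$Z=\boldsymbol\ell\gamma+\mu^0\gamma^{\mathsf T}(\omega_{QP}+\omega_{QQ}\gamma),\qquad Z\mu^0=\boldsymbol\ell\gamma\mu^0+\mu^0\gamma^{\mathsf T}(\boldsymbol\ell^{\mathsf T}+\omega_{QQ}\gamma\mu^0).$$
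From (2.2) and (3.6) we get $|(\mu^0\gamma^{\mathsf T})_{jq}|\lesssim\rho_j\rho_q$, and then
$$|Z_{jk}|\lesssim\rho_j\sigma_k,\qquad|(Z\mu^0)_{jk}|\lesssim\rho_j\rho_k.\tag{4.1}$$

**Step 2: passing to the limit.** Give $\mathbb R^P$ the norm $\|x\|=\max_j|x_j|/\rho_j$. Consider any sequence $(N,s)$ with $N\to\infty$, and vectors $x$ of bounded norm. Along a subsequence, each coordinate $x_k$ converges to some $x_k^\infty=O(k^{-1/2})$. By (2.3) and the tail bound in (3.5),
$$\sum_{k\le N}x_kF_k\to F:=\sum_{k\ge1}x_k^\infty F_k\in\mathcal A$$
uniformly on $\overline\Omega$.

For fixed $j$, (2.1), (2.2) and (2.4) give $|U_{kj}|+|U^0_{kj}|\le C_j\sigma_k$. By Lemma 4, $U_{kj}\to\mathcal B(F_k,e_j)$ for fixed $k$. The tail bound therefore yields
$$\sum_{k\in P}x_kU_{kj}\to\mathcal B(F,e_j)\qquad\text{for each }j\ge1.\tag{4.2}$$

**Step 3: $\|(I+Z)^{-1}\|\lesssim1$ for large $N$.** Suppose not. Then there is a sequence with $N\to\infty$, $\|x\|=1$ and $\|(I+Z)x\|\to0$. Pass to a subsequence as in Step 2. By (4.1),
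$$1-o(1)\le\|Zx\|\lesssim\sum_k\sigma_k|x_k|.$$
The tail bound then forces $x^\infty\ne0$.

On the other hand, each fixed coordinate of $Ux=U^0(I+Z)x$ tends to $0$. By (4.2) and Lemma 5(i), $F=0$. But (2.2) shows that, for $k\ge1$, the $k$-th Fourier coefficient of $F\circ\Psi$ is $x_k^\infty/k$. So $x^\infty=0$, a contradiction.

Since $\mu-\mu^0=-(I+Z)^{-1}Z\mu^0$, the first claim follows for $m,n\in P$. In particular,
$$|\mu_{jk}|\lesssim\rho_jk^2\qquad(j\in P,\ 1\le k\le N).\tag{4.3}$$
The other blocks of $\Delta$ are $\mu\gamma^{\mathsf T}$, $\gamma\mu$ and $\gamma\mu\gamma^{\mathsf T}$. They satisfy the claim by (4.3) and (2.2).

**Step 4: the second claim.** Let $y=\mu^0\alpha$, which is supported on $B$. Multiplying (3.1) by $x(1-x/s)/4$ and letting $x\to\infty$ gives $y_b=cp_b/2$. So $y'=\gamma y$, which is supported on $Q$, satisfies $|y'_q|\lesssim\rho_qN^{-1/2}$.

The vector $y''=\alpha-\omega y$ vanishes on $P$ and at all even indices. For odd $n$, the quantity $ny''_n$ is a rational function of $n$. It equals $1$ at infinity, vanishes on $A$, and has at most simple poles, all in $B$. It is therefore $1/R(n)$. Hence, for odd $q\in Q$,
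$$y''_q=-cG_{\rm o}(q)=O(N^{-1/2}).$$

By (2.4), $\mathcal M\omega$ fixes $Ey=y+y'$. Applying $\mathcal M$ to $\alpha=\omega y+y''$ gives
$$\Delta\alpha=y'-\boldsymbol\ell y'-\Delta\omega y'+\Delta y''.$$
By the first claim, (3.5) and (3.6), the $m$-th entry of each term is $O(\rho_mN^{-1/2})$. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Let $\beta_b=1/(s-b)$ for even $b\le N$, $\beta_s=\frac12$, and $\beta_a=0$ for odd $a$. For $|u|\ge r$, define $\xi^1(u)_n=W^0(u)u^{n-1}$ for $n\le N$, and $\xi^1(u)_s=0$. Define
$$\xi^2(u)=\begin{cases}i\operatorname{sgn}(\operatorname{Im}u)\,\xi^1(\bar u),&u\notin\mathbb R,\\[2pt] \beta-\operatorname{sgn}(u)\,\alpha-\int_{\operatorname{sgn}u}^u\xi^1(t)\,dt,&u\in\mathbb R.\end{cases}$$
We have $\epsilon\tilde f(x_\pm)=\sum_nf_n(\beta_n\mp\alpha_n)$, and $(\epsilon\tilde f)'=-\tilde f$ on $\mathbb R$. So the $i$-th component of $\mathbf J(u)\mathbf e_k(\Psi(u))$ is $(E^{\mathsf T}\xi^i(u))_k$. Since $\Psi$ preserves the order of real points, (1.1) gives
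$$(\Psi^*\mathbf K-\mathbf K^0)_{ij}(u,v)=-2\,\xi^i(u)^{\mathsf T}\Delta\,\xi^j(v).\tag{5.1}$$

Put $|\xi|_\rho=\sum_n\rho_n|\xi_n|$. We claim that
$$|\xi^1(u)|_\rho\lesssim\frac{\kappa(u)}{d(u)},\qquad\int_1^\infty|\xi^1(t)|_\rho\,dt\lesssim N^{-1/2}.\tag{5.2}$$
For $r\le|u|\le1$, split the sum at $k=N/2$ to get
$$|\xi^1(u)|_\rho\lesssim1+\sum_{k=1}^N\nu_kk^{-1/2}|u|^k\lesssim d(u)^{-1/2}.$$
For $|u|>1$, Bernoulli's inequality gives $|u|^{n-1-s}\le\big(1+(s-n)(|u|-1)\big)^{-1}$. With (3.5), this yields
$$|\xi^1(u)|_\rho\lesssim\min\Big(\sqrt N,\ \frac1{\sqrt N(|u|-1)}\Big).$$
The integral in (5.2) equals $\sum_{n\le N}\rho_n/(s-n)$, so (3.5) completes the proof of (5.2).

Also $|\beta|_\rho\lesssim N^{-1/2}$. Integrating (5.2), we find that for real $u$,
$$|\xi^2(u)+\operatorname{sgn}(u)\alpha|_\rho\lesssim\kappa(u).\tag{5.3}$$
Thus each vector $\mathbf D_{ii}(u)\xi^i(u)$ has the form $t\alpha+\xi'$ with $|t|\le1$ and $|\xi'|_\rho\lesssim\kappa(u)$. Insert this in (5.1). The term $\alpha^{\mathsf T}\Delta\alpha$ vanishes by skew-symmetry. The other terms are $O(\kappa(u)\kappa(v))$ by Proposition 7, because $\kappa\ge N^{-1/2}$. ∎

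### Proof of Theorem 2

Put
$$\Theta_N(z,w)=2\sum_{j,k\le N}e_k(z)\mu_{kj}F_j(w).$$
Then $K_{11}=-\partial_w\Theta_N$ on $\Omega^2$. On $[x_-,x_+]$ we have $\epsilon\tilde e_j=(E^{\mathsf T}\beta)_j-F_j$, with $F_s=0$. By (2.3), (3.5) and (4.3), it follows that
$$K_{12}(z,y)=\Theta_N(z,y)+O(N^{-1/2})$$
locally uniformly in $z\in\Omega$.

The same bounds show that any sequence $(N,s)$ with $N\to\infty$ has a subsequence along which every $\mu_{kj}$ converges and $\Theta_N\to\Theta_\infty$, locally uniformly on $\Omega\times\overline\Omega$.

Fix a real $z\in\Omega$. The vector $x_j=2\sum_{k\le N}e_k(z)\mu_{kj}$ has bounded norm, and $\sum_jx_jU_{jl}=2e_l(z)$ for $l\le N$. By (4.2), $\mathcal B(\Theta_\infty(z,\cdot),e_l)=2e_l(z)$ for all $l$. Lemma 5 gives $\Theta_\infty(z,\cdot)=\Theta(z,\cdot)$. By analyticity this holds for all $z\in\Omega$.

This proves the limits of $K_{11}$ and $K_{12}$. The function $K_{22}(x,y)-\frac12\operatorname{sgn}(x-y)$ vanishes at $x=y$ and has $x$-derivative $-K_{12}(x,y)$. This gives the limit of $K_{22}$.

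The density of real roots is $K_{12}(x,x)$. By (5.1), (5.3) and Proposition 7, its pull-back differs from the disk density by $O(\kappa(u)|\xi^1(u)|_\rho)$. By (5.2), this has integral $O(1/N)$ over $|u|\ge1$ and is bounded for $r\le|u|\le1$. The first fact proves the claim for $L_{\rm out}$.

For fixed $t\in(r,1)$, the second fact and the interior limits for $\Omega$ and $\mathbb D$ give
$$\mathbb EL_{\rm in}-\mathbb EL^0_{\rm in}=\frac{\operatorname{artanh}h(t)-\operatorname{artanh}h(-t)-2\operatorname{artanh}t}\pi+O(1-t)+o(1).$$
Let $N\to\infty$ and then $t\to1$. ∎

## 6. Proof of Theorem 3

Put $\tau=e^{2t}-1$ and $T=\big((\mu U^{\mathbb R})_{jl}\big)_{1\le j,l\le N}$. Squaring (1.2) gives
$$(\mathbb Ee^{tL})^2=\det(I+\tau T).\tag{6.1}$$
For odd $N$ we used that column $s$ of $\mu U^{\mathbb R}$ is the $s$-th unit vector. It contributes a factor $e^{2t}$, which cancels the squared prefactor in (1.2).

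**Lemma 8.** *With $\equiv$ denoting equal parity,*
$$\frac{p_l}{p_j}T_{jl}=\mathbf 1_{j\equiv l}\Big(\frac{v_l}{j+l}+\frac{w_l}{2s-j-l}\Big)+H_{jl},\qquad|H_{jl}|\lesssim\frac{\nu_l}{jl},$$
*where*
$$0<v_l\lesssim(1-l/s)\nu_l,\qquad0<w_l\lesssim\sqrt{\frac{l(s-l)}{s(N+1-l)}},\tag{6.2}$$
$$\sum_{l=1}^N\frac{|v_l-2/\pi|}l+\sum_{l=1}^N\frac{|w_l-2/\pi|}{s-l}\lesssim1.\tag{6.3}$$

*Proof.* **The disk.** Direct integration gives
$$\langle z^{a-1},z^{b-1}\rangle_{\mathbb R}=\frac4{a(a+b)}+\frac4{a(s-b)}+\frac4{(s-b)(2s-a-b)}.$$
Combine the middle term with either of its neighbours. For $k\in P$ and $l\le N$ of opposite parity, this gives
$$(U^{0})^{\mathbb R}_{kl}=-(1+l/s)\,\omega_k(-l)-(2-l/s)\,\omega_k(2s-l).$$
The case $k=s$ is checked directly from (2.1). By (3.1), $T^0$ has the stated form with $H=0$ and
$$v_l=2p_l(1+l/s)G_l(-l),\qquad w_l=-2p_l(2-l/s)G_l(2s-l).$$
Take the upper sign if $l\equiv N$ and the lower sign otherwise. By (3.2) and (3.3),
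$$v_l=\frac2\pi\Big(1\mp\frac ls\Big)\frac{S(l+1-\eta_l)}{S(l+\eta_l)}\Big(\frac{S(N+1+l)}{S(N+1-l)}\Big)^{\pm1},$$
$$w_l=\frac2\pi\Big(2-\frac ls\Big)\frac{S(l+1-\eta_l)}{S(2s-l+1-\eta_l)}\Big(\frac{S(2s-l-N)}{S(N+1-l)}\Big)^{\pm1}.$$
These formulas imply (6.2).

For $l\le N/2$ we have $|v_l-2/\pi|\lesssim1/l+l/N$. For $l>N/2$ we use (6.2) and $\sum\nu_l\lesssim N$. This bounds the first sum in (6.3).

For the second sum, put $m=N+1-l$ and $\delta=s-N$. Every term is $O\big((m(s-l))^{-1/2}\big)$, so the terms with $m\le\delta$ or $l\le s/2$ contribute $O(1)$. For the other terms,
$$|w_l-2/\pi|\lesssim\frac{s-l}s+\frac\delta m.$$
Since $s-l\ge m$, they contribute $O\big(N/s+\delta\sum_{m>\delta}m^{-2}\big)=O(1)$.

**General $\Omega$.** By (3.4), it suffices to prove
$$|T_{jl}-T^0_{jl}|\lesssim\rho_j\sigma_l/\sqrt l.\tag{6.4}$$
Put $\Xi_j=\sum_{k\in P}\mu_{jk}\,\epsilon\tilde e_k$, so that $T_{jl}=-2\int_{\mathbb R}\tilde e_l\,\Xi_j$. Let $\chi:\mathbb R\to\mathbb R$ equal $\Psi$ for $|u|\ge r$ and be affine on $[-r,r]$. By (2.2) and (2.3),
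$$\tilde e_l(\chi(u))\chi'(u)=W^0(u)u^{l-1}+O\big(r^l\zeta(u)\big),\qquad\zeta(u)=\min(1,|u|^{-s-2}).$$

For $|u|\ge r$, Proposition 7 and (5.3) give
$$|\Xi_j(\chi(u))-\Xi_j^0(u)|=|(\Delta\xi^2(u))_j|\lesssim\rho_j\kappa(u).$$
The bound extends to $[-r,r]$, where both functions have derivative $O(\rho_j)$ by (2.3) and (4.3). Since $\int W^0|u|^{l-1}\kappa\,du\lesssim\sigma_l/\sqrt l$, we obtain
$$|T_{jl}-T^0_{jl}|\lesssim\rho_j\sigma_l/\sqrt l+r^l\int_{\mathbb R}\zeta\,|\Xi_j^0|.$$
It remains to show that the last integral is $O(\rho_j)$.

For even $j$, symmetry gives $\Xi_j^0(0)=0$. For odd $j$, taking the residue of (3.1) at $0$ gives
$$\Xi_j^0(0)=-\tfrac14\operatorname{Res}_{x=0}\ell_j=-\frac{\rho_j}{2G_{\rm e}(0)}=O(\rho_j).$$
Moreover, $\int_0^\infty\zeta(u)\int_0^uW^0(x)x^{k-1}\,dx\,du\le\sigma_k/k$. Therefore
$$\int\zeta|\Xi_j^0|\lesssim\rho_j+p_j\sum_{k\ne j}\frac{\rho_k\sigma_k}{|j-k|}\lesssim\rho_j+\rho_j\sum_{k\ne j}\frac{\nu_k}{\sqrt k}\Big(\frac1k+\frac1{|j-k|}\Big),$$
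with sums over $1\le k\le N$. The sequence $\nu_k/\sqrt k\le k^{-1/2}+(N+1-k)^{-1/2}$ is bounded in $\ell^3$. By Hölder's inequality the last sum is $O(1)$, which proves (6.4). ∎

As a check, for $N=3$ and $s\to\infty$ these formulas give $\mathbb EL^0=\operatorname{Tr}T^0=17/15$, the value listed in [CH].

Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. Let $g_x(y)=e^{-xy}\in L^2(0,\infty)$, and put
$$\Pi_x=g_x\otimes g_x,\qquad\mathcal C_{x_0,x_1}=\frac1\pi\int_{x_0}^{x_1}\Pi_x\,dx.$$
On the three-block space $\mathcal H=L^2(0,\infty)^2\oplus L^2(0,\infty)^2\oplus\mathbb C^N$, define
$$\mathcal T_0=\mathcal C_{1,N}^{\oplus2}\oplus\mathcal C_{s-N,s}^{\oplus2}\oplus0.$$

**Lemma 9.** *There is a real finite-rank operator $\mathcal T=\mathcal T_0+\mathcal E$ on $\mathcal H$ such that $\det(I+\tau T)=\det(I+\tau\mathcal T)$ for all $\tau$. Moreover $\|\mathcal E\|_2\lesssim1$, and the three diagonal blocks of $\mathcal E$ have trace norm $O(1)$.*

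*Proof.* Let $\iota_l$ embed $L^2(0,\infty)$ as the first or second summand of $L^2(0,\infty)^2$, according to the parity of $l$. Let $\delta_l$ be the standard basis of $\mathbb C^N$. Put
$$X_l=\big(\iota_lg_l,\ \iota_lg_{s-l},\ l^{-1/4}\delta_l\big),\qquad Y_l=\big(v_l\,\iota_lg_l,\ w_l\,\iota_lg_{s-l},\ (j^{1/4}H_{jl})_j\big).$$
Lemma 8 says that $\langle Y_l,X_j\rangle=p_lT_{jl}/p_j$. So $\mathcal T=\sum_lY_l\otimes X_l$ has the required determinant. The components satisfy
$$\|X_l^1\|\le l^{-1/2},\qquad\|X_l^2\|\le(s-l)^{-1/2},\qquad\|X_l^3\|=l^{-1/4},$$
$$\|Y_l^1\|\lesssim(1-l/s)\,\nu_l/\sqrt l,\qquad\|Y_l^2\|\lesssim\nu_l\sqrt l/N,\qquad\|Y_l^3\|\lesssim\nu_l/l.$$

The trace norm of block $(i,k)$ is at most $\sum_l\|Y_l^i\|\|X_l^k\|$. Up to a constant, this is at most:

- $s^{-1/2}\sum\nu_ll^{-1/2}$ for block $(1,2)$;
- $N^{-1}\sum\nu_l$ for block $(2,1)$;
- $\sum\nu_l^2l^{-5/4}$ for blocks $(3,1)$, $(3,2)$ and $(3,3)$.

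All three quantities are $O(1)$. The vectors $X_l^3$ are orthogonal, so blocks $(1,3)$ and $(2,3)$ have squared Hilbert–Schmidt norm $\lesssim\sum\nu_l^2l^{-3/2}\lesssim1$.

On each parity class, blocks $(1,1)$ and $(2,2)$ are $\sum v_l\Pi_l$ and $\sum w_l\Pi_{s-l}$. Since $\|\Pi_x\|_1=1/(2x)$, (6.3) lets us replace $v_l$ and $w_l$ by $2/\pi$, at a cost of $O(1)$ in trace norm. What remains are Riemann sums of mesh 2 for $\mathcal C_{1,N}$ and $\mathcal C_{s-N,s}$. Their errors are $O(1)$ in trace norm, because $\|\partial_x\Pi_x\|_1\lesssim x^{-2}$ and $x\ge1$. ∎

**Lemma 10.** *We have $0\le\mathcal T_0\le I$. If $f\in C^2[0,1]$ and $f(0)=0$, then*
$$\operatorname{Tr}f(\mathcal T_0)=\frac\Lambda\pi\int_{\mathbb R}f\Big(\frac1{\cosh\pi\xi}\Big)d\xi+O(\|f''\|_\infty).$$

*Proof.* The operator $\mathcal C_{x_0,x_1}$ has the same nonzero eigenvalues as the kernel $1/(\pi(x+y))$ on $L^2(x_0,x_1)$. In logarithmic coordinates that kernel becomes $\mathsf P\mathsf C\mathsf P$. Here $\mathsf P$ restricts to an interval of length $\log(x_1/x_0)$, and $\mathsf C$ is convolution with $k(x)=1/(2\pi\cosh(x/2))$. The symbol of $\mathsf C$ is $1/\cosh\pi\xi\in[0,1]$.

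We follow Laptev and Safarov [LS]. Let $\phi\in\operatorname{ran}\mathsf P$ be a unit eigenvector of $\mathsf P\mathsf C\mathsf P$ with eigenvalue $\lambda$. Taylor's formula at $\lambda$ and the spectral theorem give
$$|\langle f(\mathsf C)\phi,\phi\rangle-f(\lambda)|\le\tfrac12\|f''\|_\infty\|(I-\mathsf P)\mathsf C\phi\|^2.$$
Sum over an eigenbasis, and use
$$\|(I-\mathsf P)\mathsf C\mathsf P\|_2^2\le\int|x|k(x)^2dx,\qquad\operatorname{Tr}\mathsf Pf(\mathsf C)\mathsf P=\frac{\log(x_1/x_0)}{2\pi}\int f\Big(\frac1{\cosh\pi\xi}\Big)d\xi.$$
The four interval lengths in $\mathcal T_0$ add up to $2\Lambda$. ∎

### Two bounds on the generating function

For any trace-class operator $Y$,
$$|\det(I+Y)|^2=\det(I+Y+Y^*+Y^*Y)\le\exp\big(2\operatorname{Re}\operatorname{Tr}Y+\|Y\|_2^2\big).\tag{6.5}$$

Let $t$ lie in a compact subset of the strip $|\operatorname{Im}t|<\pi/2$. The segment from $1$ to $e^{2t}$ stays away from $(-\infty,0]$, so $(I+\tau\mathcal T_0)^{-1}$ is uniformly bounded. It is also block diagonal. By Lemma 9, the operator $Y=\tau(I+\tau\mathcal T_0)^{-1}\mathcal E$ has bounded trace and bounded Hilbert–Schmidt norm.

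Combine (6.1), (6.5) and Lemma 10 with $f(x)=\log(1+\tau x)$. We find that
$$\Phi_N(t):=e^{-\Lambda\psi(t)}\,\mathbb Ee^{tL}\quad\text{is locally bounded in the strip, uniformly in }N\text{ and }s.\tag{6.6}$$

Next let $t=i\vartheta$ with $\vartheta$ real. Then $|\tau|^2=-2\operatorname{Re}\tau=4\sin^2\vartheta$. By Lemmas 9 and 10,
$$\operatorname{Tr}\mathcal T-\|\mathcal T\|_2^2=\operatorname{Tr}(\mathcal T_0-\mathcal T_0^2)+O(1)=V/2+O(1).$$
So (6.1) and (6.5), with $Y=\tau\mathcal T$, give
$$|\mathbb Ee^{i\vartheta L}|\lesssim\exp\big(-\tfrac12V\sin^2\vartheta\big).\tag{6.7}$$

### Conclusion

**(a)** Since $\Phi_N(0)=1$, (6.6) gives $\Phi_N(t)=1+O(|t|)$ near $0$. So $\log\Phi_N$ is holomorphic and uniformly bounded on a fixed disk about $0$. Cauchy's estimates give the claim. Direct differentiation gives $\psi'(0)=1/\pi$ and $\psi''(0)=\frac2\pi(1-\frac2\pi)$.

**(b)** Since $L-k$ is even,
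$$\mathbb P(L=k)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-ik\vartheta}\,\mathbb Ee^{i\vartheta L}\,d\vartheta.$$
For $|\vartheta|\le\vartheta_0$, with $\vartheta_0$ small and fixed, the estimate $\Phi_N=1+O(|t|)$ and Taylor's formula for $\psi$ give
$$\big|\mathbb Ee^{i\vartheta L}-e^{i\vartheta\Lambda/\pi-V\vartheta^2/2}\big|\lesssim\big(|\vartheta|+\Lambda|\vartheta|^3\big)e^{-V\vartheta^2/4}.$$
The right side has integral $O(1/\Lambda)$. By (6.7), the range $\vartheta_0\le|\vartheta|\le\pi/2$ contributes an amount exponentially small in $\Lambda$. Evaluating the Gaussian integral proves (b).

**(c)** By (6.6) and Montel's theorem, any sequence $(N,s)$ with $N\to\infty$ has a subsequence along which $\Phi_N$ converges to a holomorphic function $\Phi$ with $\Phi(0)=1$. The zeros of $\Phi$ are isolated. At every other real $t$ we have $\Lambda^{-1}\log\mathbb Ee^{tL}\to\psi(t)$. These functions are convex and $\psi$ is continuous, so the convergence holds at all real $t$. Since $\psi$ is finite and differentiable on $\mathbb R$, the Gärtner–Ellis theorem gives the large deviation principle. ∎

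**Remark.** Since $\psi(-\infty)=-3/8$, part (c) gives $\mathbb P(L\le1)\le e^{-(3/8-o(1))\Lambda}$. For the unit ball of the Mahler measure this is $N^{-3/4+o(1)}$. For the disk with $s=\infty$ and even $N$, the exponent is sharp by [CH]. We do not prove a matching lower bound in general, and we do not treat non-analytic boundaries.
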